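\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{applem}{Lemma}[section]
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\OV}{\mathsf{OV}}
\newcommand{\amp}{\mathrm{AMP}}
\newcommand{\IT}{\mathrm{IT}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\atanh}{atanh}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Analysis of Approximate Message Passing with Graph-Window Denoisers
and the Phase Transitions of the Neural-Prior Block Model}
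\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the neural-prior stochastic block model, the community of each vertex of a sparse graph is the output of an unknown perceptron applied to a high-dimensional feature vector. Duranthon and Zdeborov\'a introduced the model together with an algorithm, AMP-BP, that combines approximate message passing with belief propagation. Using the non-rigorous cavity method, they predicted a detectability threshold, an exact recovery transition at bounded degree, and a phase in which the algorithm is suboptimal.

We prove these three predictions. We treat belief propagation as a sliding-window denoiser whose windows are balls in the graph, and obtain a state evolution for AMP-BP. The same denoiser gives a scalar variational formula for the mutual information, which determines the optimal accuracy. For Gaussian weights, the predicted detectability threshold is exact, and AMP-BP with any positive fraction of revealed labels is Bayes-optimal at all signal strengths once the average degree exceeds an absolute constant. For binary weights, we find the sharp threshold for recovering every label and show that it always lies strictly below the threshold of AMP-BP.
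\end{abstract}

\section{Introduction}

This paper concerns the recovery of $n$ binary labels that are produced by a perceptron and then observed through a sparse random graph $G$:
\begin{equation}\label{eq:model}
\sigma=\sign(Fw),\qquad P(\{i,j\}\in G\mid\sigma)=\frac dn\,(1+\theta\sigma_i\sigma_j).
\end{equation}
The rows of the known matrix $F\in\R^{n\times p}$ are the feature vectors of the vertices, the weights $w\in\R^p$ are unknown, and the edges are independent given $\sigma$. Each label is also revealed independently with probability $\rho$. We write $Y$ for the graph together with the revealed labels, set $\lambda:=|\theta|\sqrt d$, and let $n,p\to\infty$ with $n/p\to\alpha\in(0,\infty)$.

Model \eqref{eq:model} is the single-layer neural-prior stochastic block model of Duranthon and Zdeborov\'a \cite{DZ}, who proposed it as a benchmark for graph neural networks. They derived an algorithm, AMP-BP, that runs approximate message passing (AMP) \cite{DMM,Rangan} on $F$ and belief propagation (BP) on $G$, and they used its fixed points to predict the Bayes-optimal performance. For Gaussian weights and $\rho=0$, they predicted a continuous transition to partial recovery at
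\begin{equation}\label{eq:lc}
\lambda_c:=\big(1+4\alpha/\pi^2\big)^{-1/2}.
\end{equation}
For binary weights they predicted a transition to exact recovery, even though a positive fraction of the vertices is isolated, and a hard phase in which exact recovery is possible but AMP-BP fails. We know of no earlier proof of these statements.

Each half of the model is well understood in isolation. For generalized linear models with a memoryless output channel, Barbier \emph{et al.}\ \cite{BKMMZ} determined the mutual information and the optimal errors. In \eqref{eq:model} the output channel is not memoryless, since the graph couples the labels into a Markov random field (MRF). For the two-community block model without features, the optimal accuracy and the entropy follow from the work of Mossel, Neeman and Sly \cite{MNS16}, Abbe \emph{et al.}\ \cite{ACGP}, and Yu and Polyanskiy \cite{YP}. Detection thresholds are also known for the contextual block model \cite{DMMS,LuSen,GHL}. There the features are a Gaussian mixture generated from the labels, and exact recovery at bounded degree and bounded signal strength does not occur.

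Our starting point is the analysis of AMP with sliding-window denoisers by Ma, Rush and Baron \cite{MRB}. They show that the AMP iterates behave like white Gaussian observations jointly on every finite window. A denoiser matched to an MRF can therefore be tracked through the law of a single window. Their proof splits each iterate into a pure Gaussian part and a small deviation, and then proves concentration for sums over overlapping windows. Our use of this idea differs in three respects: (\emph{i}) the MRF is on the output side, and it is generated by the same matrix that the algorithm uses; (\emph{ii}) the windows are balls in a random graph with unbounded degrees, so we do not have the uniform Lipschitz bounds assumed in \cite{MRB,BMN,Reeves}; (\emph{iii}) we assume no Dobrushin condition, and use \cite{YP} to show that large windows lose no information. Point (\emph{iii}) lets us pass from the analysis of one algorithm to limits that hold for all estimators.

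\subsection{Graph-Window Denoisers and the AMP-BP Algorithm}

\textbf{Notation:} Let $\phi$ and $\Phi$ be the standard normal density and distribution function, $T(x):=2\Phi(x)-1$, and $a\oplus b:=(a+b)/(1+ab)$. Let $\partial i$ be the set of neighbors of $i$. Put $h_i=\sigma_i\cdot\infty$ if $\sigma_i$ is revealed, and $h_i=0$ otherwise. If $P_w$ is the law of one weight, $\eta(y;R)$ and $\eta'(y;R)$ denote the mean and variance of the law proportional to $e^{yw-Rw^2/2}P_w(dw)$.

\textbf{AMP-BP:} Start from $a^0=0$, $V_0=1$, $g^{-1}=0$, and messages $\nu^{-1}_{k\to i}=0$. For $t\ge0$, compute
\begin{align}
\omega^t&=Fa^t-V_tg^{t-1},& x^t&=\omega^t/\sqrt{V_t},\label{eq:a1}\\
\tau_i^t&=\tanh\Big(h_i+\sum_{k\in\partial i}\atanh(\theta\nu^{t-1}_{k\to i})\Big),&
\nu^t_{i\to j}&=T(x_i^t)\oplus\tau^t_{i\to j},\label{eq:a2}\\
g_i^t&=\frac{2\tau_i^t\,\phi(x_i^t)}{\sqrt{V_t}\,(1+\tau_i^tT(x_i^t))},&
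\hat\sigma_i^t&=T(x_i^t)\oplus\tau_i^t,\label{eq:a3}\\
y^t&=R_ta^t+F^*g^t,& R_t&=\|g^t\|^2/p,\label{eq:a4}\\
a_j^{t+1}&=\eta(y_j^t;R_t),& V_{t+1}&=\frac1p\sum_{j}\eta'(y_j^t;R_t).\label{eq:a5}
\end{align}
Here $F^*$ is the transpose, and $\tau^t_{i\to j}$ is defined like $\tau_i^t$ with the term $k=j$ omitted. The vectors $a^t$ and $\hat\sigma^t$ estimate $w$ and $\sigma$. This is the algorithm of \cite{DZ}, up to the order of updates and a mean-field term for the non-edges, which we drop because the communities are balanced.

\textbf{Windows:} Let $\Lambda_i$ be the ball of radius $t$ around $i$ in $G$. Then $g_i^t$ and $\hat\sigma_i^t$ are continuous functions of the fields $x_k^s$ with $k\in\Lambda_i$ and $s\le t$. If $\Lambda_i$ is a tree, a vertex $k$ at distance $\ell$ from $i$ enters only through $x_k^{t-\ell}$. For this reason we will never need the correlations between different iterations.

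\subsection{Contributions and Outline}

Theorem \ref{thm:se} is a state evolution for AMP-BP. Theorem \ref{thm:mi} gives the mutual information and the optimal accuracy, and says exactly when AMP-BP attains the latter. Theorems \ref{thm:gauss} and \ref{thm:bin} establish the phase transitions for Gaussian and binary weights.

Three questions remain open. We exclude a hard phase for Gaussian weights only when $d$ exceeds an absolute constant. Our algorithmic guarantees need $\rho>0$, which may be arbitrarily small; the estimators we use at $\rho=0$ take exponential time. Finally, we prove hardness for AMP-BP and not for all efficient algorithms.

Section \ref{sec:main} states the results. Section \ref{sec:se} proves Theorem \ref{thm:se} from a concentration lemma, whose proof is in Section \ref{sec:conc}. Section \ref{sec:mi} proves Theorem \ref{thm:mi}, and Section \ref{sec:ex} proves Theorems \ref{thm:gauss} and \ref{thm:bin}.

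\section{Main Results}\label{sec:main}

\subsection{Definitions and Assumptions}

\textbf{Definitions:} A \emph{channel} is a symmetric probability law $\sP$ on $[-1,1]$. An \emph{output} of $\sP$, for a uniform sign $\sigma$, is a variable $S\sim\sP$ with $\E[\sigma|S]=S$. If $S,S'$ are conditionally independent outputs of $\sP,\sP'$, then $\E[\sigma|S,S']=S\oplus S'$, and its law is denoted $\sP*\sP'$. For $|c|\le1$, the law of $cS$ is denoted $c\sP$; this is $\sP$ preceded by a binary symmetric channel of correlation $c$. We write $\sP\preceq\sP'$ if $\E f(S)\le\E f(S')$ for all convex $f$. Both operations are weakly continuous and preserve this order.

The erasure channel $\sE_\rho$ has mass $1-\rho$ at $0$ and mass $\rho/2$ at each of $\pm1$. For $q\in[0,1)$, take independent $\omega\sim\cN(0,q)$ and $\xi\sim\cN(0,1)$, and put
\begin{equation}\label{eq:probit}
z=\omega+\sqrt{1-q}\,\xi,\qquad \sigma=\sign z,\qquad x=\omega/\sqrt{1-q}.
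\end{equation}
Then $\E[\sigma|\omega]=T(x)$. Its law is the \emph{probit channel} $\Pi_q$, and we set $\Pi_1:=\sE_1$. This family is continuous and increasing in $q$. It satisfies $\E T(x)^2=\frac2\pi\arcsin q$ and $\E|T(x)|=\frac2\pi\arcsin\sqrt q$.

The \emph{tree} has a uniform root label and Poisson$(d)$ offspring, and each child keeps the label of its parent with probability $(1+\theta)/2$. One BP step on the tree is
\[
\sB(\sP):=\sE_\rho*(\theta\sP)^{*N},\qquad N\sim\mathrm{Poisson}(d).
\]
We use two published results.

\begin{fact}[Yu and Polyanskiy \cite{YP}]\label{f:yp}
For every channel $\sS\neq\delta_0$, the map $\sP\mapsto\sS*(\theta\sP)^{*N}$ has exactly one fixed point, and its iterates converge to that point from every initial channel.
\end{fact}

\begin{fact}[Evans \emph{et al.}\ \cite{EKPS}]\label{f:ekps}
For all channels and $c\in[0,1]$, $c(\sP*\sP')\preceq(c\sP)*(c\sP')$. Moreover, $\E(S\oplus S')^2\le\E S^2+\E S'^2$ for conditionally independent outputs.
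\end{fact}

Unless $q=\rho=0$, let $\sP_q$ be the fixed point of $\sP\mapsto\Pi_q*\sB(\sP)$. By uniqueness and compactness it is continuous in $(q,\rho,d)$, and it is increasing in $q$ and $\rho$. If $q=\rho=0$, put $\sP_0:=\delta_0$. Let $\sQ_q:=\sB(\sP_q)$.

\textbf{Assumptions:}

\emph{Weights:} The $w_j$ are i.i.d.\ $P_w$ with mean $0$ and variance $1$. The law $P_w$ is either Gaussian or has bounded support.

\emph{Matrix:} The entries of $F$ are i.i.d.\ $\cN(0,1/p)$, independent of $w$.

\emph{Graph:} We have $d>0$, $0<|\theta|<1$ and $\rho\in[0,1]$. The proofs allow $d$ to depend on $n$ if it converges.

\subsection{Performance Guarantee}

For $W\sim P_w$ observed as $\sqrt rW+\xi$, let $i(r)$ be the mutual information and $1-m(r)$ the minimum mean squared error. The function $m$ is an increasing bijection from $[0,\infty)$ to $[0,1)$, and $i'=(1-m)/2$ \cite{GSV}. With $x$ as in \eqref{eq:probit} and an independent $\tau\sim\sQ$, define
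\begin{equation}\label{eq:K}
k(x,\tau):=\frac{4\tau^2\phi(x)^2}{1-\tau^2T(x)^2},\qquad
\cK(q,\sQ):=\frac{\E\,k(x,\tau)}{1-q},\qquad K(q):=\cK(q,\sQ_q).
\end{equation}
The \emph{state evolution} starts from $q_0=0$ and $\sQ^0=\sE_\rho$:
\begin{equation}\label{eq:SE}
r_t=\alpha\cK(q_t,\sQ^t),\qquad q_{t+1}=m(r_t),\qquad \sQ^{t+1}=\sB(\Pi_{q_t}*\sQ^t).
\end{equation}
Let $q_\amp$ be the smallest solution in $[0,1)$ of
\begin{equation}\label{eq:fp}
q=m(\alpha K(q)),
\end{equation}
with $q_\amp:=1$ if there is none.

\begin{thm}\label{thm:se}
For every fixed $t$ and every continuous $\psi$, in probability,
\[
\frac1n\sum_i\psi(\hat\sigma_i^t,\sigma_i)\to\E\,\psi(S_t,\sigma),\qquad \frac1p\|a^t-w\|^2\to1-q_t,
\]
where $S_t$ is an output of $\Pi_{q_t}*\sQ^t$. If $\rho>0$, then $q_t\uparrow q_\amp$ and the law of $S_t$ converges to $\sP_{q_\amp}$.
\end{thm}
\begin{proof}See Section \ref{sec:se}.\end{proof}

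The solutions of \eqref{eq:fp} in $(0,1)$ are the stationary points of the potential
\begin{equation}\label{eq:U}
U(q):=\Psi(q)+\frac{J(q)}\alpha,\qquad \Psi(q):=\frac12\int_q^1K(s)\,ds,\qquad J(q):=\frac12\int_0^qm^{-1}(s)\,ds,\qquad q\in[0,1].
\end{equation}
Let $I_n:=\frac1nI(w;Y|F)=\frac1nI(\sigma;Y|F)$. The \emph{optimal overlap} $\OV_n$ is the supremum, over estimators $\hat\sigma(F,Y)\in\{\pm1\}^n$, of $\E[\hat\sigma\cdot\sigma]/n$ if $\rho>0$, and of $\E|\hat\sigma\cdot\sigma|/n$ if $\rho=0$.

\begin{thm}\label{thm:mi}
(a) For all parameters, $I_n\to\min_{q\in[0,1]}U(q)$.

(b) If $\rho<1$ and $U$ has a unique minimizer $q^*$, then $\OV_n\to\E|S|$, where $S\sim\sP_{q^*}$.

(c) If in addition $\rho>0$, the law of $\E[\sigma_1|F,Y]$ converges to $\sP_{q^*}$. Moreover,
\[
\lim_{t\to\infty}\lim_{n\to\infty}\frac1n\E\big\|\hat\sigma^t-\E[\sigma|F,Y]\big\|^2=0\quad\text{if and only if}\quad q_\amp=q^*.
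\]
\end{thm}
\begin{proof}See Section \ref{sec:mi}.\end{proof}

\textbf{\emph{Remarks}}:

(1) The minimizer is unique for all but countably many $\alpha$. Indeed, $\min U$ is concave in $1/\alpha$, and two minimizers give two different supergradients $J(q)$.

(2) For $\rho=1$, part (a) is the perceptron formula of \cite{BKMMZ}.

\subsection{Examples: Gaussian and Binary Weights}

\begin{thm}\label{thm:gauss}
Let $P_w=\cN(0,1)$.

(a) If $\rho=0$, then $\limsup_n\OV_n\le C_\alpha(\lambda^2-\lambda_c^2)_+^{1/4}$. In particular, $\OV_n\to0$ for $\lambda\le\lambda_c$.

(b) If $\lambda>\lambda_c$, then $\liminf_n\OV_n>0$ for $\rho=0$, and $\inf_{\rho>0}q_\amp>0$. This part holds for every $P_w$.

(c) There is an absolute constant $d_0$ with the following property. For all $d\ge d_0$, all $\theta$ and $\alpha$, and all $\rho\in(0,1)$, the unique minimizer of $U$ is $q_\amp$. Hence AMP-BP is Bayes-optimal.
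\end{thm}

\begin{thm}\label{thm:bin}
Let $P_w$ be uniform on $\{\pm1\}$, let $\rho<1$, and put
\[
\alpha_\IT:=\sup_{0\le q<1}\frac{\int_q^1m^{-1}(s)\,ds}{\int_q^1K(s)\,ds},\qquad
\alpha_\amp:=\sup_{0<q<1}\frac{m^{-1}(q)}{K(q)}.
\]

(a) If $\alpha>\alpha_\IT$, some estimator recovers $w$ and all $n$ labels, up to a global sign, with probability tending to one. If $\alpha<\alpha_\IT$, the expected fraction of errors of every label estimator, up to a global sign, stays bounded away from zero.

(b) Let $\rho>0$. The limiting fraction of errors of $\sign\hat\sigma^t$ tends to zero as $t\to\infty$ if $\alpha>\alpha_\amp$. It stays bounded away from zero if $\alpha<\alpha_\amp$.

(c) We always have $\alpha_\IT<\alpha_\amp<\infty$.
\end{thm}

\section{Proof of Theorem \ref{thm:se}}\label{sec:se}

The plan follows \cite{MRB}: a conditional distribution lemma isolates the Gaussian part of each iterate, and a concentration lemma is then proved by induction.

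\subsection{Proof Notation}

We write $u\approx u'$ if $\|u-u'\|^2/n\to0$ in probability. Apply the Gram--Schmidt procedure to $w,a^1,a^2,\dots$ to get orthonormal $e_0,e_1,\dots\in\R^p$. Apply it to $g^0,g^1,\dots$ to get orthonormal $f_0,f_1,\dots\in\R^n$. When a vector lies in the span of its predecessors, choose the new unit vector by a fixed rule. Put
\[
A_{tr}:=a^t\cdot e_r/\sqrt p,\qquad B_{ts}:=g^t\cdot f_s/\sqrt p .
\]

\subsection{Concentrating Constants}

\begin{lem}\label{lem:K}
In \eqref{eq:probit}, let $\tau$ be an output of $\sQ$ that is independent of $(z,\omega)$ given $\sigma$. Then
\begin{equation}\label{eq:g}
g:=\frac{\E[z-\omega\,|\,\omega,\tau]}{1-q}=\frac{2\tau\phi(x)}{\sqrt{1-q}\,(1+\tau T(x))},\qquad |g|\le\frac{1+|x|}{\sqrt{1-q}},\qquad \E g^2=\cK(q,\sQ).
\end{equation}
The function $\cK$ is continuous and nondecreasing in both arguments.
\end{lem}
\begin{proof}
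Given $\omega$, the likelihood of $\tau$ is proportional to $1+\tau\sign(x+\xi)$, which gives the formula for $g$. The bound holds because $|\E[\xi|x,\sigma]|\le1+|x|$. The law of $(x,\tau)$ has density $1+\tau T(x)$ with respect to the product of its marginals, and symmetrizing in $\tau$ gives $\E g^2=\cK$. The function $k$ is bounded, continuous and convex in $\tau$. This gives continuity, and monotonicity in $\sQ$.

For monotonicity in $q$, let $\omega_q$ be a Brownian motion with $\omega_1=z$, and let $g_q$ be the corresponding $g$. For $q<q'$ we have $\E[z-\omega_{q'}|z,\omega_q]=\frac{1-q'}{1-q}(z-\omega_q)$. Hence $g_q=\E[g_{q'}|\omega_q,\tau]$, and Jensen's inequality applies.
\end{proof}

\subsection{Conditional Distribution Lemma}

Conditioning of this kind goes back to \cite{Bolt,BM}. The orthonormal form below, which needs no nondegeneracy assumption, is close to those in \cite{LiWei,Reeves}.

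\begin{lem}\label{lem:cond}
Let $u^0:=\sqrt pFe_0$, so that $\sigma=\sign u^0$. There are standard Gaussian vectors $u^1,u^2,\dots\in\R^n$ and $v^0,v^1,\dots\in\R^p$, independent of each other and of $(w,u^0,Y)$, such that
\begin{align}
Fa^t&=\sum_{r\le t}A_{tr}u^r+\frac1{\sqrt p}\sum_{s<t}(a^t\cdot v^s)f_s+\Delta_t,\label{eq:c1}\\
F^*g^t&=\sum_{s\le t}B_{ts}v^s+\frac1{\sqrt p}\sum_{r\le t}(g^t\cdot u^r)e_r+\Delta'_t,\label{eq:c2}
\end{align}
with $\|\Delta_t\|=O_P(\|a^t\|/\sqrt p)$ and $\|\Delta'_t\|=O_P(\|g^t\|/\sqrt p)$.
\end{lem}
\begin{proof}
Let $H=\sqrt pF$. Reveal $w$, $He_0$, $Y$, $H^*f_0$, $He_1$, $H^*f_1,\dots$ in this order. Each new direction is determined by what has already been revealed, and $Y$ depends on $H$ only through $He_0$. Hence the projection of $He_r$ orthogonal to $f_0,\dots,f_{r-1}$ is conditionally standard Gaussian on that subspace. Complete it to $u^r$ by adding fresh $\cN(0,1)$ coordinates along $f_0,\dots,f_{r-1}$. In the same way, obtain $v^s$ from the projection of $H^*f_s$ orthogonal to $e_0,\dots,e_s$. These vectors have the stated law.

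The number $f_s\cdot He_r$ equals $v^s\cdot e_r$ if $s<r$, and $u^r\cdot f_s$ if $s\ge r$. In each case, the other of these two inner products is one of the fresh coordinates. So, for $r,s\le t$,
\[
He_r=u^r+\sum_{s'<t}(v^{s'}\cdot e_r)f_{s'}+O_P(1),\qquad H^*f_s=v^s+\sum_{r'\le t}(u^{r'}\cdot f_s)e_{r'}+O_P(1)
\]
in Euclidean norm. Multiply by $A_{tr}$ and $B_{ts}$, respectively, and sum.
\end{proof}

\subsection{Main Concentration Lemma}

\begin{lem}\label{lem:conc}
For every $t\ge0$ the following hold, with limits in probability.

(a) $\|a^t\|^2/p$, $\ a^t\cdot w/p$ and $1-V_t$ all converge to $q_t$.

(b) $\omega^t\approx\sum_{r\le t}A_{tr}u^r$.

(c) $R_t\to r_t$, and $\frac1n\sum_i\psi(\hat\sigma_i^t,\sigma_i)\to\E\psi(S_t,\sigma)$ for continuous $\psi$.

(d) $y^t\approx r_tw+\sum_{s\le t}B_{ts}v^s$.
\end{lem}

\subsection{Proof of Theorem \ref{thm:se}}

The first assertion follows from parts (a) and (c) of Lemma \ref{lem:conc}. Now let $\rho>0$. We have $q_1\ge q_0$ and $\sQ^1\succeq\sQ^0$, and \eqref{eq:SE} is monotone by Lemma \ref{lem:K}. So $(q_t,\sQ^t)$ increases to a limit $(q_\infty,\sQ^\infty)$.

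If $q$ solves \eqref{eq:fp}, then $(q,\sQ_q)$ is a fixed point of \eqref{eq:SE} that dominates the initial pair. Hence $q_\infty\le q_\amp$. By continuity and Fact \ref{f:yp}, $\Pi_{q_\infty}*\sQ^\infty=\sP_{q_\infty}$, and $q_\infty$ solves \eqref{eq:fp} if $q_\infty<1$. Thus $q_\infty=q_\amp$.\hfill$\square$

\section{Proof of Lemma \ref{lem:conc}}\label{sec:conc}

We use induction on $t$. Parts (a) and (b) are immediate for $t=0$. Note that $q_t<1$ for every finite $t$.

\subsection{Step 1: Parts (a) and (b) up to time $t$ imply (c) and (d)}

By (a), the matrix $A$ approaches the compact set of matrices satisfying
\begin{equation}\label{eq:Aset}
A_{s0}=\sum_rA_{sr}^2=q_s\qquad(s\le t).
\end{equation}
By (b) and Lemma \ref{lem:window}, averages over windows can be computed on the tree, with $z_k=u_k^0$, $\omega_k^s=\sum_rA_{sr}u_k^r$, and $A$ a fixed matrix satisfying \eqref{eq:Aset}. The growth condition of that lemma follows from the bound in \eqref{eq:g}.

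Under \eqref{eq:Aset}, each pair $(z_k,\omega_k^s)$ has the law \eqref{eq:probit} with $q=q_s$. Every vertex of the window enters with a single time index, and different vertices are independent given their labels. Induction on the depth then shows that, at the root, $\tau^t$ is an output of $\sQ^t$ and is independent of the root variables $u^0,\dots,u^t$ given $\sigma$. Together with Lemma \ref{lem:K}, this proves (c).

At the root, \eqref{eq:g} gives $\E[g^t\omega^t]=0$ and $\E[g^t(z-\omega^t)]=(1-q_t)\cK(q_t,\sQ^t)$. Regress $u^r$ on the independent variables $\omega^t$ and $z-\omega^t$. The residual is independent of $g^t$, and the coefficient of $z-\omega^t$ is $(1_{r=0}-A_{tr})/(1-q_t)$. Hence
\[
\frac1n\,g^t\cdot u^r-\cK(q_t,\sQ^t)\,(1_{r=0}-A_{tr})\to0 .
\]
Since $\sqrt p\,e_0\approx w$ and $\sqrt p\sum_rA_{tr}e_r=a^t$, the second sum in \eqref{eq:c2} is $\approx r_t(w-a^t)$. The term $R_ta^t$ in \eqref{eq:a4} cancels $-r_ta^t$, and (d) follows.

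\subsection{Step 2: Parts (c) and (d) at time $t$ imply (a) and (b) at time $t+1$}

We have $\sum_sB_{ts}^2=R_t\to r_t$. Under our assumptions on $P_w$, the function $\eta'=\partial_y\eta$ is bounded and $\eta$ grows at most linearly. So (d) and the last statement of Lemma \ref{lem:window} let us compute averages as if $y_j^t=r_tw_j+\sqrt{r_t}\,\xi_j$. For this observation $\eta$ is the posterior mean, which gives (a).

Gaussian integration by parts gives $a^{t+1}\cdot v^s/p-(1-q_{t+1})B_{ts}\to0$. Since $\sqrt p\sum_sB_{ts}f_s=g^t$, the second sum in \eqref{eq:c1} at time $t+1$ is $\approx(1-q_{t+1})g^t$. It cancels against the term $-V_{t+1}g^t$ in \eqref{eq:a1}, and (b) follows.\hfill$\square$

\section{Proof of Theorem \ref{thm:mi}}\label{sec:mi}

In this section each vertex may carry an output $s_i$ of an arbitrary channel $\sS$ in place of $\sE_\rho$. The definitions of $\sB,\sP_q,K$ and $U$ change accordingly. Let $P_0$ be the law under which $G$ is an Erd\H os--R\'enyi graph with edge probability $d/n$ and the $s_i\sim\sS$ are independent. The likelihood ratio of $Y$ with respect to $P_0$ is
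\begin{equation}\label{eq:L}
L(Y|\sigma)=\prod_i(1+s_i\sigma_i)\prod_{ij\in G}(1+\theta\sigma_i\sigma_j)\prod_{ij\notin G}\Big(1-\frac{d\theta\sigma_i\sigma_j}{n-d}\Big).
\end{equation}

\subsection{Optimality of Large Windows}

Let $(z_i,\omega_i,\sigma_i)$, $i\le n$, be i.i.d.\ copies of \eqref{eq:probit}, and generate $Y$ from $\sigma$. Put $\Psi_n(q):=\frac1nI(\sigma;Y|\omega)$.

\begin{lem}\label{lem:dec}
If $\Pi_q*\sS\neq\delta_0$, the law of $\E[\sigma_1|Y,\omega]$ converges to $\sP_q$. Moreover, $\Psi_n\to\Psi$ uniformly on $[0,1]$, and $\Psi$ is continuous and concave.
\end{lem}
\begin{proof}
Let $S=\E[\sigma_1|Y,\omega]$. Let $S^-$ be the posterior mean given only the observations in the window of radius $\ell$ around vertex $1$. Let $S^+$ be the posterior mean given $(Y,\omega)$ and all labels at distance at least $\ell$. Then $(S^-,S,S^+)$ is a martingale.

The window converges in total variation to that of the tree \cite{MNS15}. Since $\sum_j\sigma_j=o_P(n)$, the non-edge factors in \eqref{eq:L} change the odds defining $S^+$ by a factor $1+o_P(1)$. So the limit laws of $S^-$ and $S^+$ are $\ell$-th iterates of $\sP\mapsto\Pi_q*\sB(\sP)$, from two initial channels. By Fact \ref{f:yp}, both tend to $\sP_q$ as $\ell\to\infty$. Hence $\lim_\ell\limsup_n\E(S-S^-)^2=0$, and $(x_1,S)$ converges in law to its counterpart on the infinite tree.

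Next, $n\Psi_n(q)=I(z;Y)-I(z;\omega)+I(z;\omega|Y)$. The I-MMSE relation \cite{GSV}, applied at signal-to-noise ratio $q/(1-q)$, gives
\[
\Psi_n'(q)=-\tfrac12\E g_1^2,\qquad g_1:=\E[z_1-\omega_1|Y,\omega]/(1-q).
\]
The variable $g_1$ is a continuous function of $(x_1,S)$ and obeys the bound in \eqref{eq:g}. Thus $\E g_1^2\to K(q)$ for $0<q<1$. Also $\E g_1^2\le1/(1-q)$, and $\Psi_n(q)\le H(\sigma_1|\omega_1)$, which tends to $0$ as $q\to1$. Integration gives uniform convergence. Concavity holds because $K$ is nondecreasing.
\end{proof}

\subsection{Interpolation Lemma}

We use the adaptive interpolation method of \cite{BarMac,BKMMZ}. Fixing the norm of $w$ removes the one term in that method whose control relies on a memoryless output channel.

\begin{lem}\label{lem:int}
Let $\sS$ be supported in a compact subset of $(-1,1)$, and let $\varrho:[0,1]\to[0,\infty)$ be smooth and nondecreasing. There are measurable functions $\bar q_n:[0,1]\to[0,1]$ such that
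\begin{equation}\label{eq:sum}
I_n=\Psi\Big(\int_0^1\bar q_n\Big)+\frac1\alpha\, i\Big(\int_0^1\varrho(\bar q_n)\Big)-\frac1{2\alpha}\int_0^1\varrho(\bar q_n)(1-\bar q_n)+o(1).
\end{equation}
\end{lem}
\begin{proof}
\emph{Fixing the norm.} Choose a deterministic $w^\circ$ with $\|w^\circ\|^2=p$ whose empirical law converges to $P_w$ in the quadratic Wasserstein distance. Sorting couples $w$ with a uniform permutation $\tilde w$ of $w^\circ$ so that $\E\|w-\tilde w\|^2=o(p)$. Only $o(n)$ labels change on average. By Lemma \ref{lem:pert}, replacing $w$ by $\tilde w$ changes $I_n$ by $o(1)$.

We also use the following bound \cite{PW}. If $\E\|X\|^2,\E\|X'\|^2\le Rp$ and $N$ is standard Gaussian in $\R^p$, then
\[
|I(X;X+N)-I(X';X'+N)|\le C_R\big(p\,\E\|X-X'\|^2\big)^{1/2}.
\]
So $i_p(R):=\frac1pI(\tilde w;\sqrt R\tilde w+N)\to i(R)$, locally uniformly. From now on we write $w$ for $\tilde w$.

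\emph{The interpolating model.} Take independent standard Gaussian vectors $\chi,\xi\in\R^n$. For $t,b,R\ge0$ with $v:=1-t-b>0$, put
\[
x(w)=\sqrt t\,Fw+\sqrt b\,\chi,\qquad \sigma=\sign(x(w)+\sqrt v\,\xi),\qquad y=Rw+\sqrt R\,N.
\]
The observations are $(F,\chi,Y,y)$. Define $\mathcal I(t,b,R):=\frac1nI(w,\sigma;Y,y|F,\chi)$. Then $\mathcal I(0,b,R)=\Psi_n(b)+\frac pn i_p(R)$.

Let $L_v(x):=\E_\xi L(Y|\sign(x+\sqrt v\xi))$, and let $Z$ be the average of $L_v(x(w'))e^{y\cdot w'-Rp/2}$ over permutations $w'$ of $w^\circ$. The labels are i.i.d.\ uniform for all $(t,b)$. So $\mathcal I+\frac1n\E\log Z$ does not depend on $(t,b)$. Let $\langle\cdot\rangle$ denote the average over two independent posterior samples $w^1,w^2$, and put
\[
Q=\frac{w^1\cdot w^2}p,\qquad D=\frac1n\nabla\log L_v(x(w^1))\cdot\nabla\log L_v(x(w^2)),\qquad \bar q=\E\langle Q\rangle\in[0,1].
\]
We claim that
\begin{equation}\label{eq:der}
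\partial_t\mathcal I=-\tfrac12\E\langle DQ\rangle,\qquad \partial_b\mathcal I=-\tfrac12\E\langle D\rangle,\qquad \partial_R\mathcal I=\frac p{2n}(1-\bar q).
\end{equation}
The last identity is the I-MMSE relation. For the others, write $\E\log Z=\E_0[Z\log Z]$, where under $\E_0$ we have $Y\sim P_0$ and $y=\sqrt RN$, both independent of $(F,\chi)$. Now $Z$ is a smooth function of the finite Gaussian family $x_i(w')$, whose covariance is $\delta_{ij}(t\,w'\cdot w''/p+b)$. Differentiate by Gaussian integration by parts. The terms containing the factor $1+\log Z$ cancel, because $\partial_vL_v=\frac12\nabla^2L_v$ and $t+b+v=1$, where $\nabla^2$ is the Laplacian. The remaining term is $\frac n2\E\langle(Q\,dt+db)D\rangle$, which proves \eqref{eq:der}.

At the true $w$, we have $\nabla\log L_v(x(w))=\E[\xi|Y,x(w)]/\sqrt v$. A posterior sample has the same joint law with the observations as $w$. Hence $\E\langle D^2\rangle\le3/v^2$.

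\emph{The path.} Fix a small $\e>0$. For $s\in[0,1-2\e]$ put $t=1-2\e-s$, and solve
\[
\dot b=\bar q(t,b,R),\qquad \dot R=\varrho(\bar q(t,b,R)),\qquad (b,R)(0)\in[\e/2,\e]^2 .
\]
Along the path $v\ge\e$ and $R$ is bounded, and $\bar q$ is smooth. The function $\bar q$ is the normalized second moment of the posterior mean. Increasing $b$ or $R$ adds information, so the vector field has nonnegative divergence. By Liouville's formula, the map $(b,R)(0)\mapsto(b,R)(s)$ is a diffeomorphism with Jacobian at least $1$. Lemma \ref{lem:ov} then shows that $\int\E\langle(Q-\bar q)^2\rangle\,ds\to0$ on average over the initial point. For each $n$, choose an initial point that does at least as well as this average.

By \eqref{eq:der},
\[
\frac{d\mathcal I}{ds}=\frac12\E\langle D(Q-\bar q)\rangle+\frac p{2n}\varrho(\bar q)(1-\bar q).
\]
By Cauchy--Schwarz, the first term integrates to $o(1)$. At $s=0$, the observation $y$ contributes at most $\e p/2n$ to $\mathcal I$, and each label differs from that of $\sign(Fw)$ with probability $O(\sqrt\e)$. So, by Lemma \ref{lem:pert}, $\mathcal I$ is within $o_\e(1)$ of $I_n$ there, uniformly in $n$. Integrate along the path, use Lemma \ref{lem:dec} at its end, and let $\e\to0$ slowly with $n$.
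\end{proof}

\subsection{Proof of Theorem \ref{thm:mi}}

\textbf{(a)} Flipping each $s_i$ independently with probability $\delta$ replaces $\sS$ by $(1-2\delta)\sS$. It changes $I_n$ and $\Psi_n$ by at most the binary entropy of $\delta$. We may therefore assume that Lemma \ref{lem:int} applies. Since $i'=(1-m)/2$,
\[
J(q)=\sup_{r\ge0}\{i(r)-r(1-q)/2\},
\]
and for $q<1$ the supremum is attained at $r=m^{-1}(q)$.

For the lower bound, fix $\bar r$ and let $J_{\bar r}$ be the supremum restricted to $r\le\bar r$. Let $\varrho$ uniformly approximate the continuous nondecreasing function $\min(m^{-1},\bar r)$. Jensen's inequality for the concave functions $\Psi$ and $i$ in \eqref{eq:sum} gives $\liminf I_n\ge\min(\Psi+J_{\bar r}/\alpha)$. As $\bar r\to\infty$ this minimum increases to $\min U$, by compactness.

For the upper bound, let $q^*$ be any minimizer of $U$. Taking $\varrho\equiv r$ in \eqref{eq:sum} gives
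\[
\limsup I_n\le\max_q\big\{\Psi(q)+[i(r)-r(1-q)/2]/\alpha\big\}.
\]
If $0<q^*<1$, take $r=m^{-1}(q^*)=\alpha K(q^*)$. The concave function in braces is then stationary at $q^*$, where it equals $U(q^*)$. If $q^*=0$, take $r=0$. If $q^*=1$, then $J(1)=i(\infty)$ is the entropy of $P_w$, and $nI_n\le H(w)=pJ(1)$ suffices.

\textbf{(c)} Let $\sh(y)=\log2-\sum_{j\ge1}y^{2j}/(2j(2j-1))$ be the entropy of a sign with mean $y$. Denote the given value of $\rho$ by $\rho_0$. Fix $c\in(0,1)$ and take $\sS=\sE_\rho*c\sE_\e$. Let $S_{n,\e}$ be the posterior mean of $\sigma_1$.

The observations are conditionally independent given $\sigma$, so the information is a submodular function of the set of available observations. Hence $I_n$ is concave in each of $\rho$ and $\e$. Its derivatives are
\begin{equation}\label{eq:exit}
\partial_\rho I_n=\frac{\E\,\sh(S_{n,\e})}{1-\rho},\qquad \partial_\e I_n=\E\,\sh(cS_{n,\e})-\sh(c)+O(\e).
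\end{equation}
The $O(\e)$ term accounts for the event that vertex $1$ receives the extra observation.

The same identities hold for $\Psi_n(q)$. So, by Lemma \ref{lem:dec}, difference quotients of $U(q)$ in $\rho$ or $\e$ are averages of the right sides of \eqref{eq:exit}, evaluated under $\sP_q$. A difference quotient of $\min U$ lies between those of $U(q)$ at minimizers for the two end points. These minimizers tend to $q^*$ as $(\rho,\e)\to(\rho_0,0)$. Finally, the derivative of the concave function $I_n$ lies between its left and right difference quotients. With $\rho=\rho_0$ and $S^*\sim\sP_{q^*}$, we conclude that $\E\sh(S_{n,0})\to\E\sh(S^*)$ and
\[
\lim_{\e\downarrow0}\limsup_n\Big(|\E\sh(S_{n,\e})-\E\sh(S^*)|+|\E\sh(cS_{n,\e})-\E\sh(cS^*)|\Big)=0 .
\]
Since $\sh''\le-1$, we have $\E(S_{n,\e}-S_{n,0})^2\le2\E[\sh(S_{n,0})-\sh(S_{n,\e})]$. It follows that $\E\sh(cS_{n,0})\to\E\sh(cS^*)$ for every $c$. Expanding in $c$ identifies the even moments of every subsequential limit. Such limits are symmetric, by the symmetry $F\mapsto-F$. So $S_{n,0}$ converges in law to $\sP_{q^*}$.

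By orthogonality and Theorem \ref{thm:se}, the double limit in (c) is the second moment of $\sP_{q^*}$ minus that of $\sP_{q_\amp}$. For $q<q'$ we have $\sP_{q'}\succeq\Pi_{q'}*\sQ_q$, and $\sQ_q$ has an atom at $0$. Hence
\begin{equation}\label{eq:strict}
q\mapsto\textstyle\int f\,d\sP_q\ \text{ is strictly increasing for strictly convex }f.
\end{equation}
This finishes (c).

\textbf{(b)} For $\rho>0$ we have $\OV_n=\E|\E[\sigma_1|F,Y]|$, so (c) applies. Now let $\rho=0$. For each $d$, the minimizer is unique at every $\rho\in(0,1)$ where the concave function $\min U$ is differentiable, by \eqref{eq:exit} and \eqref{eq:strict}. So Lemma \ref{lem:seed} bounds $\OV_n$ from both sides, up to arbitrarily small errors, by its values at parameters $(d',\rho')\to(d,0)$ covered by (c).

The function $\Psi$ is continuous in $(d,\rho)$, uniformly in $q$. This follows by dominated convergence, because $K(q)\le\cK(q,\sE_1)$ and the latter is integrable. So the minimizers converge to $q^*$. If $q^*>0$, the corresponding channels converge to $\sP_{q^*}$. If $q^*=0$, then $\lambda\le\lambda_c<1$ by Lemma \ref{lem:low}(b). Fact \ref{f:ekps} then bounds the second moment of $\sP_q$ by $(q+\rho')/(1-d'\theta^2)$, which tends to zero.\hfill$\square$

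\section{Proofs of Theorems \ref{thm:gauss} and \ref{thm:bin}}\label{sec:ex}

\subsection{Proof of Theorem \ref{thm:gauss}(a) and (b)}

\textbf{(a)} We use a restricted second moment, in the spirit of \cite{BMVVX}. Let $\sigma'$ be a posterior sample and $O=\sigma\cdot\sigma'/n$. Let $Z=\E_wL(Y|\sigma)$. For a set $\mathcal A$, let $Z_{\mathcal A}=\E_{w,w'}[L(Y|\sigma)L(Y|\sigma')1_{O\in\mathcal A}]$, where $w,w'$ are independent prior samples. Since $Z_{\mathcal A}\le Z^2$,
\[
P(O\in\mathcal A)=\E_0[Z_{\mathcal A}/Z]\le(\E_0Z_{\mathcal A})^{1/2}.
\]
By \eqref{eq:L},
\[
\E_0[L(Y|\sigma)L(Y|\sigma')]=\prod_{i<j}\Big(1+\frac{\lambda^2\sigma_i\sigma_j\sigma'_i\sigma'_j}{n-d}\Big)\le Ce^{n\lambda^2O^2/2}.
\]
Under the prior, let $\frac\pi2(1-r)$ be the angle between $w$ and $w'$. The density of $r$ is at most $C\sqrt p\cos^{p-2}(\pi r/2)$. Given $r$, the products $\sigma_i\sigma_i'$ are i.i.d.\ with mean $r$. Use Hoeffding's inequality and $-\log\cos u\ge u^2/2+u^4/12$. The value $O$ then has prior probability at most $e^{-n\mathcal J(O)+o(n)}$, where
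\[
\mathcal J(O)=\min_r\Big\{\frac{\pi^2r^2}{8\alpha}+\frac{(O-r)^2}2+\frac{\pi^4r^4}{192\alpha}\Big\}\ge\frac{\lambda_c^2O^2}2+c_\alpha O^4 .
\]
Indeed, the first two terms equal $\lambda_c^2O^2/2$ plus a positive multiple of $(r-(1-\lambda_c^2)O)^2$. Therefore $\limsup\E O^2\le C_\alpha(\lambda^2-\lambda_c^2)_+$. Finally, Cauchy--Schwarz against the matrix $\E[\sigma\sigma^*|F,Y]$ gives $\E(\hat\sigma\cdot\sigma/n)^2\le(\E O^2)^{1/2}$ for every estimator.

\textbf{(b)} By Lemma \ref{lem:low}(b), equation \eqref{eq:fp} has no solution in an interval $(0,q_\circ]$ that does not depend on $\rho$. For $\rho>0$ the point $q=0$ is not a solution either. So $q_\amp\ge q_\circ$. Apply this at a slightly smaller degree, still above the threshold. Theorem \ref{thm:se} and Lemma \ref{lem:seed} then give $\liminf\OV_n>0$ at $\rho=0$.

\subsection{Proof of Theorem \ref{thm:gauss}(c)}

Put $M(q,\sQ):=\E k(x,\tau)$ and $M(q):=M(q,\sQ_q)$. Let $s=q/(1-q)$ be the variance of $x$. Here $m(r)=r/(1+r)$, so \eqref{eq:fp} reads $q=\alpha M(q)$. Every minimizer of $U$ is interior, since $U'(0)<0$ and $U(1)=\infty$. It therefore suffices to show that $M(q)/q$ is strictly decreasing.

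Let $\beta\in(\frac23,1)$ be as in Lemma \ref{lem:probit}(a). Under the density proportional to $\E_\tau k(x,\tau)\,e^{-x^2/2s}$, the second moment of $x$ is at most $s/(1+\beta s)$. Differentiating the Gaussian density in $s$ gives
\begin{equation}\label{eq:el}
\frac{\partial\log M(q,\sQ)}{\partial\log q}\le-\frac{1+s}2\cdot\frac{\beta s}{1+\beta s}\le-\frac{\beta s}2 .
\end{equation}
We treat $\lambda\ge\lambda_0$ and $\lambda<\lambda_0$ separately, for a large absolute constant $\lambda_0$. In the second case we assume $|\theta|\le\theta_0$, for a small absolute constant $\theta_0$. Then $d_0=\lambda_0^2/\theta_0^2$ works.

\textbf{Case 1: $\lambda\ge\lambda_0$.} As in \cite{ACGP}, we use the Bhattacharyya parameter $\cZ(\sP)=\E\sqrt{1-S^2}$, which is multiplicative under $*$. Thus $\cZ(\sB(\sP))=(1-\rho)e^{-d(1-\cZ(\theta\sP))}$.

The sum of the labels at depth $\ell$ in the tree has squared correlation $1/\sum_{j=0}^\ell\lambda^{-2j}$ with the root label. By Fact \ref{f:yp}, the second moment of $\sP_q$ is therefore at least $1-\lambda^{-2}$. Hence $\cZ(\sQ_q)\le e^{-(\lambda^2-1)/2}$. Put $\kappa=\lambda^2e^{-(\lambda^2-1)/2}$.

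Fix $q<q'$ and let $\delta=\sqrt{1-q}-\sqrt{1-q'}$. Let $\delta_\Pi,\delta_\sP,\delta_\sQ\ge0$ be the decreases of $\cZ(\Pi_q),\cZ(\sP_q),\cZ(\sQ_q)$ from $q$ to $q'$. The function $\theta^2\sqrt{1-y^2}-\sqrt{1-\theta^2y^2}$ is concave, so $\delta_\sQ\le\kappa\delta_\sP\le\kappa(\delta_\Pi+\delta_\sQ)$. The function $\sqrt{1-T(x)^2}$ is smooth and rapidly decreasing, so differentiation of its Gaussian average gives $\delta_\Pi\le C\delta$. Thus $\delta_\sQ\le2C\kappa\delta$ once $\kappa\le\frac12$.

Next, $\partial_\tau^2k\le32\phi^2(1-\tau^2T^2)^{-3}\le C'(1-\tau^2)^{-3/2}$, because $\phi^2/(1-T^2)^{3/2}$ is bounded. So $k+C'\sqrt{1-\tau^2}$ is concave in $\tau$, and
\[
M(q',\sQ_{q'})-M(q',\sQ_q)\le C'\delta_\sQ\le2CC'\kappa\delta .
\]
On the other hand, \eqref{eq:el} and \eqref{eq:Klow} give $M(q,\sQ_q)-M(q',\sQ_q)\ge c\,\delta\,\E\tau^2\ge c\,\delta\,(1-\cZ(\sQ_q))$, where $\tau\sim\sQ_q$. All the constants are absolute. For large $\lambda_0$, it follows that $M$ itself is decreasing.

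\textbf{Case 2: $\lambda<\lambda_0$ and $|\theta|\le\theta_0\le\frac12$.} Constants may now depend on $\lambda_0$. For $q'<q$, put $\zeta=\arcsin\sqrt{q'}/\arcsin\sqrt q$. Lemma \ref{lem:probit}(b) gives $\zeta\Pi_q\preceq\Pi_{q'}$. Applying Fact \ref{f:ekps} at each BP iteration then gives $\zeta\sP_q\preceq\sP_{q'}$; this type of comparison is taken from \cite{YP}. Therefore
\begin{equation}\label{eq:cmp}
M(q')\ge M(q',\sB(\zeta\sP_q)),\quad\text{with equality at }q'=q .
\end{equation}
At $q'=q$ we have $d\log\zeta^2/d\log q'=\sqrt s/\arctan\sqrt s\le1+s/3$. We will show that
\begin{equation}\label{eq:key}
\frac{\partial\log M(q,\sB(\zeta\sP_q))}{\partial\log\zeta^2}\Big|_{\zeta=1}\le1+C\theta^2q .
\end{equation}
Given this and \eqref{eq:el}, the logarithmic derivative of the right side of \eqref{eq:cmp} at $q'=q$ is at most
\[
-\beta s/2+(1+s/3)(1+C\theta^2q)\le1-(\beta/2-1/3-C\theta^2)s,
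\]
which is less than $1$ for small $\theta_0$. So $M(q')/q'>M(q)/q$ for $q'$ slightly below $q$. As $M$ is continuous and $q$ is arbitrary, $M(q)/q$ is strictly decreasing.

It remains to prove \eqref{eq:key}. Write $\overline{(\cdot)}$ for the average over $c=T(x)$ with $x\sim\cN(0,q/(1+q))$. Then $\E_xk(x,\tanh L)$ is a constant multiple of
\[
f(L):=\overline{\sinh^2L\big/\big(1+(1-c^2)\sinh^2L\big)} .
\]
Each derivative of this even function is $O(e^{2|L|})$, uniformly in $q$. Let $\Theta(\zeta)=\E f(\atanh\tau)$ with $\tau\sim(\zeta\theta\sP_q)^{*N}$. Revealed labels add to $M$ a nonnegative term that does not depend on $\zeta$. So it suffices to show that $\Theta'(1)/2\le(1+C\theta^2q)\Theta(1)$.

One additional output $t$ acts on $f$ through
\[
\mathcal A_tf(L)=\sum_\pm\tfrac12(1\pm t\tanh L)\,f(L\pm\atanh t).
\]
Let $t\sim\theta\sP_q$ and $\gamma=d\,\E t^2\le\lambda_0^2$. Independently, let $\tanh L_u\sim(\theta\sP_q)^{*\mathrm{Poisson}(ud)}$. The differentiation formulas for Poisson sums give
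\[
\Theta(1)=d\int_0^1\E[(\mathcal A_tf-f)(L_u)]\,du,\qquad \tfrac12\Theta'(1)=d\,\E\big[\tfrac t2\partial_t\mathcal A_tf(L_1)\big].
\]
Let $\cL=\frac12\partial_L^2+\tanh L\,\partial_L$. By Taylor's theorem, both $\mathcal A_tf-f$ and $\frac t2\partial_t\mathcal A_tf$ equal
\[
t^2\cL f(L)+O\big(t^4(q+L^2e^{2|L|})\big).
\]
To see this form of the remainder, note that $\mathcal A_tf(L)$ is even in $t$ and in $L$, and that $\mathcal A_tf(0)=\overline{t^2/(1-c^2t^2)}$ with $\overline{c^2}\le q$. The compound Poisson formula gives $\E\cosh(3L_u)-1\le C\gamma$, and $d\,\E t^4\le\theta^2\gamma$. So the remainders contribute $O(\theta^2\gamma(q+\gamma))$.

The operator $\cL$ is the generator of Gaussian observations. Put $\vartheta(\gamma):=\E\,\cL f(\gamma+\sqrt\gamma\,\xi)$. Replace the Poisson observations gradually by Gaussian ones, keeping the total strength $u\gamma$ fixed. The derivative along this interpolation is $d\,\E[(\mathcal A_t-1-t^2\cL)\cL f]=O(\theta^2\gamma)$. Hence $\E\cL f(L_u)=\vartheta(u\gamma)+O(\theta^2\gamma)$, and
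\begin{equation}\label{eq:Theta}
\Theta(1)=\gamma\int_0^1\vartheta(u\gamma)\,du+O(\theta^2\gamma(q+\gamma)),\qquad \tfrac12\Theta'(1)=\gamma\vartheta(\gamma)+O(\theta^2\gamma(q+\gamma)).
\end{equation}
With $c=\tanh\ell$, direct differentiation gives
\[
\cL f(L)=\overline{\frac{\cosh^3\ell}{\cosh L\,\cosh^3(L+\ell)}}\ \ge\ \frac1{\cosh^4L}.
\]
So $\vartheta\ge c_1>0$ on $[0,\lambda_0^2]$. A Gaussian change of measure gives
\[
e^{\gamma/2}\vartheta(\gamma)=\overline{\cosh^3\ell\ \E\cosh^{-3}(\ell+\sqrt\gamma\,\xi)} .
\]
The law of $\ell$, weighted by $\cosh^3\ell$, has density proportional to $k(x,1)^{1/2}e^{-x^2/2s}$, where $T(x)=\tanh\ell$. By Lemma \ref{lem:probit}(a), this density is even and unimodal. Its convolution with $\cosh^{-3}$ is then even and unimodal too. Therefore $e^{\gamma/2}\vartheta(\gamma)$ is nonincreasing, and
\[
\int_0^1\vartheta(u\gamma)\,du-\vartheta(\gamma)\ge c_1\gamma/4 .
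\]
For small $\theta_0$, \eqref{eq:Theta} now gives $\Theta'(1)/2\le\Theta(1)+C\theta^2\gamma q$ and $\Theta(1)\ge c_1\gamma/2$. This proves \eqref{eq:key}.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:bin}}

\textbf{(c)} For binary weights, $1-m(r)\le e^{-r/2}$. Together with Lemma \ref{lem:low}(a), this gives
\begin{equation}\label{eq:ratio}
\frac{m^{-1}(q)}{K(q)}\le\frac{C\sqrt{1-q}}q\log\frac1{1-q},
\end{equation}
with $C$ locally bounded in $d$. The ratio is therefore bounded, and it tends to $0$ as $q\to1$. So $\alpha_\amp<\infty$, and the supremum defining $\alpha_\IT$ is attained at some $q<1$. Its value is a weighted average of $m^{-1}/K$ over $(q,1)$, which is strictly less than $\alpha_\amp$. The bound \eqref{eq:ratio} and the continuity of $\Psi$ also show that $\alpha_\IT$ is continuous in $d$.

\textbf{(b)} For $\rho>0$ we have $m(\alpha K(0))>0$. So \eqref{eq:fp} has no solution if $\alpha>\alpha_\amp$, and it has one if $\alpha<\alpha_\amp$. Apply Theorem \ref{thm:se}, noting that $\sP_q\neq\sE_1$ for $q<1$.

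\textbf{(a)} The point $q=1$ minimizes $U$ exactly when $\alpha\ge\alpha_\IT$, and $U(1)=(\log2)/\alpha$.

Suppose $\alpha<\alpha_\IT$, and let $U_1$ be the potential for $\rho=1$. Then $U<U_1$ on $[0,1)$, and $\min U<U(1)=U_1(1)$. By Theorem \ref{thm:mi}(a), $\frac1nH(\sigma|F,Y)\to\min U_1-\min U>0$. Fano's inequality for Hamming distortion gives the converse.

Now suppose $\alpha>\alpha_\IT$. We first bound pairwise errors. Fix a set of $n_0\ge\e n$ vertices, and let $w'$ be at Hamming distance $j\le p/2$ from $w$. The number $\ell$ of these vertices on which the two perceptrons disagree is binomial, with success probability $\frac2\pi\arcsin\sqrt{j/p}\in[\frac2\pi\sqrt{j/p},\frac12]$. The two laws of the induced graph differ on $\ell(n_0-\ell)$ pairs, and each such pair has Bhattacharyya coefficient at most $1-c/n$. So the induced graph is at least as likely under $w'$ as under $w$ with probability at most
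\begin{equation}\label{eq:pair}
\E\,e^{-c\ell(n_0-\ell)/n}\le2\exp\big(-c_\e n\sqrt{j/p}\big).
\end{equation}
The likelihood of the graph is invariant under $w'\mapsto-w'$.

Take $n_0=n$. We have $\binom pj\le e^{j\log(ep/j)}$, and $j\log(ep/j)/\sqrt{jp}\to0$ as $j/p\to0$. So there is $\delta>0$ such that, with high probability, $w$ is strictly more likely than every $w'$ at distance $1\le j\le2\delta p$. It therefore suffices to find a vector within distance $\delta p$ of $\pm w$, and then to maximize the likelihood of $G$ over the ball of radius $\delta p$ around that vector.

To find it, set aside $\e n$ vertices. The remaining ones form an instance with parameters $(1-\e)\alpha$ and $(1-\e)d$. For small $\e$, this instance is still above its threshold, by continuity of $\alpha_\IT$. By Theorem \ref{thm:mi}(a), the entropy of $w$ given this instance is $o(n)$. So the instance determines a list of $e^{o(n)}$ vectors that contains $w$ with high probability. Choose the member of the list that maximizes the likelihood of the graph induced on the vertices set aside. Given $w$, that graph and its features are independent of the list. By \eqref{eq:pair} and a union bound, the chosen vector is within $\delta p$ of $\pm w$ with high probability.\hfill$\square$

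\appendices

\section{Concentration Lemmas}

\begin{applem}\label{lem:ov}
In the interpolating model of Lemma \ref{lem:int}, for every $\bar R<\infty$,
\[
\int_0^{\bar R}\E\langle(Q-\bar q)^2\rangle\,dR\to0\qquad\text{uniformly in }(t,b).
\]
\end{applem}
\begin{proof}
We first show that $\Var(\log Z)\le Cn$ for bounded $R$. By permutation symmetry we may condition on $w$. Generate the edges from independent uniform variables, one for each pair. Deleting the factors of \eqref{eq:L} that involve vertex $i$ changes $\log Z$ by at most $C(1+|\partial i|)$. The result no longer depends on row $i$ of $F$, on $\chi_i$, on $\xi_i$, or on $s_i$. Resampling the variable of one pair changes $\log Z$ with probability $O(1/n)$, and then by $O(1)$. Finally, $\log Z$ is $\sqrt{Rp}$-Lipschitz in $N$. The Efron--Stein and Gaussian Poincar\'e inequalities give the claim.

Realize $y$ as $Rw$ plus a Brownian motion at time $R$. Let $\mu_R$ and $\Sigma_R$ be the posterior mean and covariance of $w$, and put $X_R=\|\mu_R\|^2/p=\langle Q\rangle$. With $W$ the innovation Brownian motion, It\^o's formula gives
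\[
d\mu_R=\Sigma_R\,dW_R,\qquad d\log Z=\mu_R\cdot dW_R+\tfrac p2X_R\,dR .
\]
The first equation gives $\E\|\Sigma_R\|_F^2=p\,\partial_R\bar q$. The posterior variance of $Q$ is $(\|\Sigma_R\|_F^2+2\mu_R^*\Sigma_R\mu_R)/p^2\le3\|\Sigma_R\|_F/p$. So the integral of its expectation is at most $3(\bar R/p)^{1/2}$.

By the second equation, the average of $X$ over $[R,R+\delta]$ has standard deviation at most $C/(\delta\sqrt n)$ for $\delta\le1$. For $R'$ in this interval, the martingale property of $\mu$ gives $\E|X_{R'}-X_R|\le2(\bar q(R+\delta)-\bar q(R))^{1/2}$. Since $\int_0^{\bar R}(\bar q(R+\delta)-\bar q(R))\,dR\le\delta$ and $0\le X_R\le1$, we obtain
\[
\int_0^{\bar R}\Var(X_R)\,dR\le C\big(\delta^{-1}n^{-1/2}+\sqrt\delta\big).
\]
Take $\delta=n^{-1/3}$.
\end{proof}

\section{Other Useful Lemmas}

\begin{applem}\label{lem:pert}
Let $(X,\sigma,\sigma')$ be random, with $\sigma$ and $\sigma'$ differing in at most $\delta n$ places on average, where $\delta\le\frac12$. Generate $Y,Y'$ from $\sigma,\sigma'$. Then, with $H_b$ the binary entropy,
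\[
|I(\sigma;Y|X)-I(\sigma';Y'|X)|\le n(H_b(\delta)+C\delta).
\]
\end{applem}
\begin{proof}
Let $\mathcal D$ be the set of disagreements, so that $H(\mathcal D)\le nH_b(\delta)$. Conditioning on $\mathcal D$ lowers $I(\sigma;Y|X)=I(\sigma,\mathcal D;Y|X)$ by an amount in $[0,H(\mathcal D)]$. Now discard the observations that involve a vertex of $\mathcal D$. This lowers the information by at most their relative entropy with respect to $P_0$, which is at most $\log2$ for each vertex and $C/n$ for each pair. What remains is the same for $\sigma$ and $\sigma'$.
\end{proof}

\begin{applem}\label{lem:seed}
For $\e\in(0,1)$ and all sufficiently small $\rho>0$,
\[
\OV_n((1-\e)d,\rho)-\e-o(1)\le\OV_n(d,0)\le\OV_n(d,\rho)+o(1),
\]
where the arguments are the degree and the revealed fraction.
\end{applem}
\begin{proof}
For the upper bound, choose the global sign of an estimator by its agreement with the revealed labels.

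For the lower bound, put each edge into $G_2$ with probability $\e$, and into $G_1$ otherwise. Select each vertex with probability $\rho$. For every assignment of labels to the selected vertices, run the optimal estimator on $(F,G_1)$ with those labels. With high probability this gives at most $2^{2\rho n}$ candidates $s\in\{\pm1\}^n$, one of which comes from the true assignment. Condition on $(\sigma,F,G_1)$ and the selection. The statistic
\[
\frac1\theta\Big[\frac2{\e dn}\sum_{ij\in G_2}s_is_j-\Big(\frac1n\sum_is_i\Big)^2\Big]
\]
has mean $(s\cdot\sigma/n)^2+o_P(1)$, uniformly in $s$. By Bernstein's inequality, it deviates by more than $\e^2/3$ with probability at most $e^{-cn}$, where $c$ does not depend on $\rho$. For small $\rho$ a union bound covers all candidates. Output the one with the largest statistic.
\end{proof}

\begin{applem}\label{lem:low}
(a) $K(q)\ge\frac4{\pi^2}(1-e^{-d})\theta^2\,q/\sqrt{1-q^2}$.

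(b) If $\lambda>\lambda_c$, there is $q_\circ>0$, independent of $\rho$, such that $m(\alpha K(q))>q$ on $(0,q_\circ]$. In particular, $U$ is strictly decreasing there.
\end{applem}
\begin{proof}
Since $k\ge4\tau^2\phi^2$, a Gaussian integral gives
\begin{equation}\label{eq:Klow}
\cK(q,\sQ)\ge\frac2\pi\,\frac{\E\tau^2}{\sqrt{1-q^2}} .
\end{equation}
The variable $\tau\sim\sQ_q$ is the posterior mean of the root label given all observations on the tree except the $\omega$ of the root. Using a single child gives $\E\tau^2\ge(1-e^{-d})\theta^2\cdot2q/\pi$, which proves (a).

For (b), let $X=\sum_{1\le|v|\le\ell}\theta^{|v|}\omega_v$, where $|v|$ is the depth of $v$, and let $b=\sum_{j=1}^\ell\lambda^{2j}$. Then $\E[\sigma X]=\sqrt{2/\pi}\,qb$ and $\E X^2=qb+O(q^2)$. So $\E\tau^2\ge(\E[\sigma X])^2/\E X^2=\frac2\pi qb(1-O(q))$. The condition $\lambda>\lambda_c$ says that $4\alpha b/\pi^2>1$ for some $\ell$. Combine this with \eqref{eq:Klow} and $m(r)\ge r/(1+r)$.
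\end{proof}

\begin{applem}\label{lem:probit}
(a) There is $\beta\in(\frac23,1)$ such that $e^{\beta x^2/2}k(x,\tau)$ is nonincreasing in $|x|$ for every $\tau$.

(b) If $q'<q$ and $\zeta=\arcsin\sqrt{q'}/\arcsin\sqrt q$, then $\zeta\Pi_q\preceq\Pi_{q'}$.
\end{applem}
\begin{proof}
We use that $T(x)/(x\phi(x))=2\sum_{j\ge0}x^{2j}/(2j+1)!!$ increases from $2$ to $\infty$ on $(0,\infty)$.

(a) This sharpens the monotonicity of $k(x,1)$ proved by Sampford \cite{Samp}. For $x>0$, we have $-\partial_x\log k\ge2x-4T\phi/(1-T^2)$. Let $\varphi=\frac23x(1-T^2)-2T\phi$. Then
\[
\varphi'(0)=\tfrac23-\tfrac2\pi>0,\qquad \varphi''=\tfrac23\phi\,j,\qquad j:=(x^2-5)T+10x\phi,\qquad j'=2x(T-4x\phi).
\]
So $j'$ is first negative and then positive. Since $j(0)=0$ and $j(\infty)=\infty$, the same is true of $j$. As $\varphi'(\infty)=0$, the function $\varphi'$ is first positive and then negative. As $\varphi(0)=\varphi(\infty)=0$, we get $\varphi>0$. Thus $2T\phi/(x(1-T^2))<\frac23$ on $(0,\infty)$. Its limits at the two ends are $\frac2\pi$ and $\frac12$, so its supremum $\kappa$ lies in $(\frac12,\frac23)$. Take $\beta=2(1-\kappa)$.

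(b) Let $s'<s$ be the variances of $x$ for $q'$ and $q$. The ratio $T(\sqrt{s'}y)/T(\sqrt sy)$ increases in $y>0$, because $xT'/T$ decreases. So $T(\sqrt{s'}|\xi|)$ and $\zeta T(\sqrt s|\xi|)$ are increasing functions of $|\xi|$ that cross once, the first from below. They have the same mean. Hence the first dominates the second in the convex order, and attaching an independent sign preserves this order.
\end{proof}

\section{Concentration with Dependencies}

The next lemma takes the place of the inequalities for overlapping lattice windows in \cite{MRB}. Give vertex $i$ the mark $u_i=(u_i^0,\dots,u_i^t)$ from Lemma \ref{lem:cond}. On the tree, the marks are independent given the labels, and $u_k$ is standard Gaussian conditioned on $\sign u_k^0=\sigma_k$.

\begin{applem}\label{lem:window}
Let $A$ be a random matrix with $\|A\|\le C$ with high probability, and let $x^s\approx\sum_rA_{sr}u^r$ for $s\le t$. No independence is assumed. Let $f$ be a function of a rooted window, its labels, its revealed set, and the values $(x_k,u_k)$ on it. Suppose that $f$ is continuous in these values, and that its value $f_i$ on $\Lambda_i$ satisfies $|f_i|\le C(1+\|x_i\|^2+\|u_i\|^2)$. Then
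\[
\frac1n\sum_if_i-\bar f(A)\to0\quad\text{in probability},
\]
where the continuous function $\bar f(A)$ is the expectation on the tree with $x_k=Au_k$ and $A$ held fixed.

The function $f$ may also depend continuously on scalars that converge in probability to constants. The same statement holds for averages over $j\le p$, with single coordinates as windows and marks $(w_j,v_j^0,\dots,v_j^t)$.
\end{applem}
\begin{proof}
The exploration coupling of \cite{MNS15}, started from two vertices, shows that their marked balls of any fixed radius converge in total variation to two independent marked trees. By Chebyshev's inequality, the empirical law of the marked balls converges weakly in probability. The empirical second moments of the marks converge too.

Pass to a subsequence on which these limits, and the relations $\approx$, hold almost surely and $A$ is eventually bounded. Fix an outcome, and pass to a further subsequence on which $A\to A_\infty$. For each $\e>0$, only $o(n)$ vertices $k$ have $\|x_k-A_\infty u_k\|>\e$. Each of them belongs to at most $D$ windows $\Lambda_i$ whose ball of radius $2t$ around $i$ has at most $D$ vertices. The fraction of the other windows is small for large $D$.

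So the empirical law of the windows, with their values $(x_k,u_k)$, converges weakly to the tree law for $A_\infty$. The second moments at the root also converge, which gives uniform integrability. Hence the average of the $f_i$ tends to $\bar f(A_\infty)$. Continuity of $\bar f$ follows by dominated convergence. The same argument proves the last two statements.
\end{proof}

\begin{thebibliography}{99}
\bibitem{DZ} O. Duranthon and L. Zdeborov\'a, ``Neural-prior stochastic block model,'' \emph{Mach. Learn.: Sci. Technol.}, vol. 4, 2023. arXiv:2303.09995.
\bibitem{DMM} D. L. Donoho, A. Maleki, and A. Montanari, ``Message-passing algorithms for compressed sensing,'' \emph{Proc. Natl. Acad. Sci.}, vol. 106, 2009.
\bibitem{Rangan} S. Rangan, ``Generalized approximate message passing for estimation with random linear mixing,'' in \emph{Proc. IEEE ISIT}, 2011.
\bibitem{BKMMZ} J. Barbier, F. Krzakala, N. Macris, L. Miolane, and L. Zdeborov\'a, ``Optimal errors and phase transitions in high-dimensional generalized linear models,'' \emph{Proc. Natl. Acad. Sci.}, vol. 116, 2019.
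\bibitem{MNS16} E. Mossel, J. Neeman, and A. Sly, ``Belief propagation, robust reconstruction and optimal recovery of block models,'' \emph{Ann. Appl. Probab.}, vol. 26, 2016.
\bibitem{ACGP} E. Abbe, E. Cornacchia, Y. Gu, and Y. Polyanskiy, ``Stochastic block model entropy and broadcasting on trees with survey,'' in \emph{Proc. COLT}, 2021.
\bibitem{YP} Q. Yu and Y. Polyanskiy, ``Ising model on locally tree-like graphs: Uniqueness of solutions to cavity equations,'' \emph{IEEE Trans. Inf. Theory}, vol. 70, 2024.
\bibitem{DMMS} Y. Deshpande, A. Montanari, E. Mossel, and S. Sen, ``Contextual stochastic block models,'' in \emph{Proc. NeurIPS}, 2018.
\bibitem{LuSen} C. Lu and S. Sen, ``Contextual stochastic block model: Sharp thresholds and contiguity,'' \emph{J. Mach. Learn. Res.}, vol. 24, 2023.
\bibitem{GHL} S. Gong, D. Huang, and Z. Li, ``Fundamental limits of community detection in contextual multi-layer stochastic block models,'' arXiv:2602.08173, 2026.
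\bibitem{MRB} Y. Ma, C. Rush, and D. Baron, ``Analysis of approximate message passing with non-separable denoisers and Markov random field priors,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
\bibitem{BMN} R. Berthier, A. Montanari, and P.-M. Nguyen, ``State evolution for approximate message passing with non-separable functions,'' \emph{Inf. Inference}, vol. 9, 2020.
\bibitem{Reeves} G. Reeves, ``Dimension-free bounds for generalized first-order methods via Gaussian coupling,'' arXiv:2508.10782, 2025.
\bibitem{EKPS} W. Evans, C. Kenyon, Y. Peres, and L. J. Schulman, ``Broadcasting on trees and the Ising model,'' \emph{Ann. Appl. Probab.}, vol. 10, 2000.
\bibitem{GSV} D. Guo, S. Shamai, and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
\bibitem{Bolt} E. Bolthausen, ``An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model,'' \emph{Commun. Math. Phys.}, vol. 325, 2014.
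\bibitem{BM} M. Bayati and A. Montanari, ``The dynamics of message passing on dense graphs, with applications to compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{LiWei} G. Li and Y. Wei, ``A non-asymptotic framework for approximate message passing in spiked models,'' arXiv:2208.03313, 2022.
\bibitem{MNS15} E. Mossel, J. Neeman, and A. Sly, ``Reconstruction and estimation in the planted partition model,'' \emph{Probab. Theory Relat. Fields}, vol. 162, 2015.
\bibitem{BarMac} J. Barbier and N. Macris, ``The adaptive interpolation method: A simple scheme to prove replica formulas in Bayesian inference,'' \emph{Probab. Theory Relat. Fields}, vol. 174, 2019.
\bibitem{PW} Y. Polyanskiy and Y. Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{BMVVX} J. Banks, C. Moore, R. Vershynin, N. Verzelen, and J. Xu, ``Information-theoretic bounds and phase transitions in clustering, sparse PCA, and submatrix localization,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.
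\bibitem{Samp} M. R. Sampford, ``Some inequalities on Mill's ratio and related functions,'' \emph{Ann. Math. Statist.}, vol. 24, 1953.
\end{thebibliography}

\end{document}
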